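\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fractal uncertainty without multiplier theorems]{An explicit fractal uncertainty principle without multiplier theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bourgain--Dyatlov fractal uncertainty principle with the explicit exponent of Jin--Zhang, and in fact with a larger one. The proof uses no form of the Beurling--Malliavin theorem. The only fact it takes from complex analysis is the Poisson--Jensen inequality in a half-plane.
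\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper concerns the fractal uncertainty principle on the real line: if the frequencies of a function lie in one fractal set, then only a small part of its mass can lie in another. For Ahlfors--David regular sets, whose definition is recalled in \S\ref{s:regular}, the principle is the following theorem of Bourgain--Dyatlov \cite{BD}.

\begin{thm}
\label{t:bd}
Given $0<\delta<1$ and $C_R\geq1$, there are constants $\beta,C>0$ with the following property. Suppose that $N\geq1$ and that $X\subset[-1,1]$ and $Y\subset[-N,N]$ are $\delta$-regular with constant $C_R$, the first on scales $N^{-1}$ to $1$ and the second on scales $1$ to $N$. Then every $f\in L^2(\R)$ with $\supp\widehat f\subset Y$ satisfies
\begin{equation}
\label{e:fup}
\|f\|_{L^2(X)}\leq CN^{-\beta}\|f\|_{L^2(\R)}.
\end{equation}
\end{thm}

Jin--Zhang \cite[Theorem 1.2]{JZ} showed that, for a universal constant $K$, one may take
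\begin{equation}
\label{e:jz}
\beta=\exp\left[-\exp\left(K(C_R\delta^{-1}(1-\delta)^{-1})^{K(1-\delta)^{-2}}\right)\right].
\end{equation}
Our aim is to give a short and self-contained proof of their result. We obtain it in a somewhat stronger form.

\begin{thm}
\label{t:main}
In Theorem \ref{t:bd} one may take $C=2$ and
\begin{equation}
\label{e:main}
\beta=\exp\left[-\exp\left(K(2C_R^2)^{3/(1-\delta)}\right)\right],\qquad K=256000.
\end{equation}
In particular, one may take the exponent \eqref{e:jz} with this value of $K$.
\end{thm}

\subsection{Fractal uncertainty and porous sets}

Dyatlov--Zahl \cite{DZ} introduced estimates of the type \eqref{e:fup} as a route to essential spectral gaps for convex co-compact hyperbolic manifolds. Theorem \ref{t:bd} yields such a gap for every convex co-compact hyperbolic surface \cite{BD}, and \eqref{e:jz} makes its size explicit \cite{JZ}. Dyatlov--Jin \cite{DJ} extended Theorem \ref{t:bd} to porous sets and deduced that semiclassical measures on compact hyperbolic surfaces have full support. Unbounded porous sets were treated by Dyatlov--Jin--Nonnenmacher \cite{DJN}. The survey \cite{survey} gives more background.

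Our argument uses regularity only through porosity (Definition \ref{d:porous}), and Theorem \ref{t:main} is a consequence of the next statement.

\begin{thm}
\label{t:porous}
Let $0<\nu<1$ and $N\geq1$, and suppose that

(a) $X\subset\R$ is $\nu$-porous on scales $(\nu N)^{-1}$ to $1$;

(b) $Y\subset\R$ is $\nu$-porous on scales $\nu^{-1}$ to $N$.

\noindent Then \eqref{e:fup} holds for every $f\in L^2(\R)$ with $\supp\widehat f\subset Y$, with $C=2$ and
\begin{equation*}
\beta=\exp\left[-\exp\left(4000\nu^{-3}\right)\right].
\end{equation*}
\end{thm}

For comparison, Jin--Zhang--Zhang \cite{JZZ} recently obtained an explicit exponent in every dimension $d$. It has $(C_d\nu^{-2}|\log\nu|)^{C_d\nu^{-1}|\log\nu|}$ in place of $4000\nu^{-3}$, so for $d=1$ Theorem \ref{t:porous} saves one exponential.

\subsection{Beurling's gap theorem and the proof}
\label{s:idea}

Bourgain--Dyatlov derive \eqref{e:fup} by iterating a unique continuation estimate, which says that a fixed fraction of the mass of $f$ lies away from $X$. That estimate is the hard part, and they prove it in three stages. First they build a weight adapted to $Y$ and apply the Beurling--Malliavin multiplier theorem \cite{BM} to obtain a damping function, that is, a compactly supported function whose Fourier transform decays almost exponentially on $Y$. Next they prove an interpolation inequality by estimating harmonic measure in slit strips. Finally they convolve $f$ with the damping function and balance its low frequencies against its high ones.

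The later proofs known to us all keep the damping function. Jin--Zhang \cite{JZ} construct it from an effective multiplier theorem, based on Mashreghi--Nazarov--Havin \cite{MNH}, and from bounds on the Hilbert transform of the weight. Han--Schlag \cite{HS} replace harmonic measure by Cartan estimates, and Jaye--Mitkovski \cite{JM} replace it by quasi-analytic classes. Cohen \cite{Cohen}, whose theorem holds in all dimensions, constructs damping functions from plurisubharmonic weights and H\"ormander's $\bar\partial$-theorem, following an idea of Bourgain. Short algebraic proofs exist for discrete Cantor sets \cite{oqm} and over $\mathbb Q_p$ \cite{BF}, but they do not cover general regular subsets of $\R$.

We start instead from a more elementary classical result, Beurling's gap theorem \cite{Beurling}. It says that a finite measure on $\R$ is zero if its Fourier transform vanishes on an interval and its support avoids disjoint intervals $I_n$ with
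\begin{equation}
\label{e:long}
\sum_n\frac{|I_n|^2}{1+\dist(0,I_n)^2}=\infty.
\end{equation}
The reason is that the part of the measure with frequencies on one side of the spectral gap is exponentially small deep inside each $I_n$. This part is also holomorphic in a half-plane, and \eqref{e:long} makes its logarithmic integral diverge. For proofs and related results see Benedicks \cite{Benedicks}, Koosis \cite[Chapter VII]{Koosis} and Poltoratski \cite{Poltoratski}. We borrow this mechanism, although we do not use the theorem itself.

The holes of a $\nu$-porous set $X$ contribute at least a constant times $\nu^2$ to the sum \eqref{e:long} at every dyadic scale. We therefore cut $\widehat f$ at the holes of $Y$ of one fixed size, and run Beurling's argument on all the pieces at once over a large finite number of scales. Plancherel's theorem lets us add up the resulting estimates with no loss in the number of pieces (Lemma \ref{l:pieces}). This gives the unique continuation estimate directly, in place of all three stages above. To our knowledge this route to fractal uncertainty is new. It is specific to dimension one, where a hole disconnects the frequency space. The other two steps, the passage from regularity to porosity and the iteration over scales, are adapted from \cite{BD}, and we prove them in full.

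In \S\ref{s:prelim} we collect the definitions and two simple lemmas. The effective gap theorem is proved in \S\ref{s:gap}, and Theorems \ref{t:porous} and \ref{t:main} are deduced from it in \S\ref{s:proof}. In \S\ref{s:semi} we record a semiclassical version.

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}

We use the Fourier transform $\widehat f(\xi)=\int e^{-2\pi ix\xi}f(x)\,dx$ and write $\|\cdot\|$ for the norm of $L^2(\R)$. The indicator function of a set $E$ is $1_E$, and $E(r)=E+[-r,r]$. We put
\begin{equation*}
P(t)=\frac{1}{\pi(1+t^2)},\qquad s(t)=\frac{\sin\pi t}{\pi t}.
\end{equation*}
Then $\widehat s=1_{[-1/2,1/2]}$ and $|s(t)|\leq\min(1,(\pi|t|)^{-1})$. Both $P$ and $s^2$ have integral $1$.

\subsection{Regular sets and porous sets}
\label{s:regular}

\begin{defi}
\label{d:porous}
Let $X\subset\R$ be closed and nonempty.

(a) $X$ is \emph{$\delta$-regular with constant $C_R$ on scales $\alpha_0$ to $\alpha_1$} if it carries a Borel measure $\mu$ such that every interval $I$ with $\alpha_0\leq|I|\leq\alpha_1$ satisfies $\mu(I)\leq C_R|I|^\delta$, and also $\mu(I)\geq C_R^{-1}|I|^\delta$ when the center of $I$ lies in $X$.

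(b) $X$ is \emph{$\nu$-porous on scales $\alpha_0$ to $\alpha_1$} if every interval $I$ with $\alpha_0\leq|I|\leq\alpha_1$ contains an open interval of length $\nu|I|$ disjoint from $X$. (This is no condition if $\alpha_0>\alpha_1$.)
\end{defi}

The following is a form of the missing subinterval property from \cite[\S2]{BD}.

\begin{lem}
\label{l:regular}
Let $X$ be $\delta$-regular with constant $C_R$ on scales $\alpha_0$ to $\alpha_1$, where $0<\delta<1$. Put $m=\lceil(2C_R^2)^{1/(1-\delta)}\rceil$ and $\nu=1/(2m)$. Then $X$ is $\nu$-porous on scales $\alpha_0/\nu$ to $\alpha_1$.
\end{lem}

\begin{proof}
Let $\alpha_0/\nu\leq|I|\leq\alpha_1$ and divide $I$ into $m$ equal parts. The open middle half of each part has length $\nu|I|$. If all these middle halves meet $X$, then the interior of each part contains an interval of length $\nu|I|$ centered at a point of $X$. Hence
\begin{equation*}
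mC_R^{-1}(\nu|I|)^\delta\leq\mu(I)\leq C_R|I|^\delta.
\end{equation*}
This gives $m^{1-\delta}\leq2^\delta C_R^2<2C_R^2$, contrary to the choice of $m$.
\end{proof}

\subsection{The Poisson--Jensen inequality}

Let $g\not\equiv0$ be bounded and continuous on $\{\Im z\geq0\}$ and holomorphic in the interior. Then $\log|g|\in L^1(\R,P(t)\,dt)$ and
\begin{equation}
\label{e:pj}
\log|g(x+i)|\leq\int_\R P(x-t)\log|g(t)|\,dt,\qquad x\in\R.
\end{equation}
This is the sub-mean value property of $\log|g|$, transferred from the disc to the half-plane; see \cite[\S II.4]{Garnett}. We use it in the following form.

\begin{lem}
\label{l:poisson}
Let $\Omega:\R\to\R$ be bounded and measurable, with $P*\Omega\geq M$ everywhere. If $g\in L^2(\R)$ and $\widehat g$ is supported in an interval of length $\ell$, then
\begin{equation*}
\|g\|\leq e^{2\pi\ell-M}\|e^\Omega g\|.
\end{equation*}
\end{lem}

\begin{proof}
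We may assume that $g\neq0$ and, after a modulation, that $\supp\widehat g\subset[0,\ell]$. Then $g(z)=\int_0^\ell e^{2\pi iz\xi}\widehat g(\xi)\,d\xi$ is entire and is bounded for $\Im z\geq0$. By \eqref{e:pj} and the convexity of the exponential,
\begin{equation*}
e^{2M}|g(x+i)|^2\leq\exp\left[\left(P*\log|e^\Omega g|^2\right)(x)\right]\leq\left(P*|e^\Omega g|^2\right)(x).
\end{equation*}
Integration in $x$ gives $e^M\|g(\cdot+i)\|\leq\|e^\Omega g\|$. By Plancherel's theorem, we also have $\|g(\cdot+i)\|=\|e^{-2\pi\xi}\widehat g(\xi)\|\geq e^{-2\pi\ell}\|g\|$.
\end{proof}

\section{An effective gap theorem}
\label{s:gap}

Throughout this section, $\ell\geq1$ and $(a_j)_{j\in\mathbb Z}$ is a sequence with $a_j\to\pm\infty$ as $j\to\pm\infty$. We consider $f\in L^2(\R)$ and assume that for all $j$,
\begin{equation}
\label{e:gaps}
0<a_{j+1}-a_j\leq\ell,\qquad \supp\widehat f\cap(a_j-1,a_j+1)=\emptyset.
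\end{equation}
Cutting $\widehat f$ at the points $a_j$ produces the pieces
\begin{equation*}
f_j(x)=\int_{J_j}e^{2\pi ix\xi}\widehat f(\xi)\,d\xi,\qquad J_j=[a_j,a_{j+1}],
\end{equation*}
which satisfy $\sum_j\|f_j\|^2=\|f\|^2$. Because of the gaps, the values $f_j(x)$ can be computed from $f$ multiplied by any window of small bandwidth centered at $x$. This gives the following bound.

\begin{lem}
\label{l:pieces}
Assume \eqref{e:gaps}. Let $\phi\in L^2(\R)$ satisfy $\supp\widehat\phi\subset[-1,1]$ and $\int\widehat\phi=1$. Then for every $x\in\R$,
\begin{equation*}
\sum_j|f_j(x)|^2\leq\ell\int_\R|\phi(t)f(x+t)|^2\,dt.
\end{equation*}
\end{lem}

\begin{proof}
Since $\phi$ is bounded, $F(t)=\phi(t)f(x+t)$ lies in $L^2(\R)$, and
\begin{equation*}
\widehat F(\xi)=\int_\R\widehat\phi(\xi-\eta)e^{2\pi ix\eta}\widehat f(\eta)\,d\eta.
\end{equation*}
If $\eta\in\supp\widehat f$, then $(\eta-1,\eta+1)$ contains neither endpoint of $J_j$, and therefore $\int_{J_j}\widehat\phi(\xi-\eta)\,d\xi=1_{J_j}(\eta)$. By Fubini's theorem, $\int_{J_j}\widehat F=f_j(x)$. The Cauchy--Schwarz inequality now gives $|f_j(x)|^2\leq\ell\int_{J_j}|\widehat F|^2$. Summing over $j$ and applying Plancherel's theorem proves the lemma.
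\end{proof}

The left-hand side does not depend on $\phi$, so we are free to use a different window at each point $x$. This freedom is what makes a multiplier theorem unnecessary: no single window has to decay well at all distances.

\begin{thm}
\label{t:gap}
Let $X\subset\R$ be closed and nonempty, let $R>0$, and put
\begin{equation}
\label{e:weight}
\Omega(x)=\min(\dist(x,X),R).
\end{equation}
Suppose that $P*\Omega\geq9\ell$ everywhere. Then every $f\in L^2(\R)$ satisfying \eqref{e:gaps} obeys
\begin{equation*}
\|f\|_{L^2(\R\setminus X(1))}\geq e^{-R}\|f\|.
\end{equation*}
\end{thm}

\begin{proof}
We use the standard windows $\phi_0=s$ and $\phi_n(t)=s(t)s(t/n)^n$ for $n\geq1$. The function $\widehat\phi_n$ is the convolution of $1_{[-1/2,1/2]}$ with $n$ probability densities supported in $[-\frac1{2n},\frac1{2n}]$, so Lemma \ref{l:pieces} applies to $\phi_n$. Also $|\phi_n|\leq|s|$ everywhere and, since $\pi>e$,
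\begin{equation}
\label{e:window}
|\phi_n(t)|\leq e^{-n}|s(t)|\quad\text{for }|t|\geq n.
\end{equation}

Write $U=\R\setminus X(1)$. Fix $x\in\R$ and choose $n=\max(0,\lfloor\Omega(x)\rfloor-1)$, so that $\Omega(x)\leq n+2$. If $x+t\in X(1)$, then $|t|\geq n$, and \eqref{e:window} gives $e^{\Omega(x)}|\phi_n(t)|\leq e^2|s(t)|$. For all other $t$ we use $e^{\Omega(x)}|\phi_n(t)|\leq e^R|s(t)|$. By Lemma \ref{l:pieces},
\begin{equation*}
e^{2\Omega(x)}\sum_j|f_j(x)|^2\leq\ell\int_\R s(t)^2\left(e^4+e^{2R}1_U(x+t)\right)|f(x+t)|^2\,dt.
\end{equation*}
The integer $n$ no longer appears, and integration in $x$ yields
\begin{equation}
\label{e:upper}
\sum_j\|e^\Omega f_j\|^2\leq\ell\left(e^4\|f\|^2+e^{2R}\|f\|_{L^2(U)}^2\right).
\end{equation}

On the other hand, $4\pi-18<-5$, so Lemma \ref{l:poisson} with $M=9\ell$ gives $\|f_j\|^2\leq e^{-5\ell}\|e^\Omega f_j\|^2$. We sum over $j$ and use \eqref{e:upper} together with $\ell e^{-5\ell}\leq e^{-5}$ to get
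\begin{equation*}
\|f\|^2\leq e^{-1}\|f\|^2+e^{2R-5}\|f\|_{L^2(U)}^2.
\end{equation*}
Since $1-e^{-1}>e^{-5}$, the theorem follows.
\end{proof}

\section{Proof of the main theorem}
\label{s:proof}

\subsection{The distance to a porous set}

We first show that the Poisson integral in Theorem \ref{t:gap} grows linearly with the number of scales on which $X$ has holes.

\begin{lem}
\label{l:weight}
Let $k\geq1$ be an integer and let $X$ be $\nu$-porous on scales $1$ to $R=2^k$. Then the function \eqref{e:weight} satisfies $P*\Omega\geq k\nu^2/64$ everywhere.
\end{lem}

\begin{proof}
Fix $x\in\R$. For each $r=1,2,4,\dots,2^{k-1}$, the interval $[x+r,x+2r]$ contains an open interval $G$ of length $\nu r$ disjoint from $X$. For $t\in G$ we have $\Omega(t)\geq\dist(t,\R\setminus G)$ and $P(x-t)\geq(5\pi r^2)^{-1}\geq(16r^2)^{-1}$. Hence
\begin{equation*}
\int_GP(x-t)\Omega(t)\,dt\geq\frac{1}{16r^2}\cdot\frac{(\nu r)^2}{4}=\frac{\nu^2}{64}.
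\end{equation*}
The $k$ intervals $G$ are disjoint and $\Omega\geq0$, so these contributions add up.
\end{proof}

\subsection{The iterative step}

From now on $X,Y,\nu,N$ are as in Theorem \ref{t:porous}. Nonempty closed subsets of a porous set are porous, so by monotone convergence we may assume that $X$ is bounded. We fix the constants
\begin{equation}
\label{e:constants}
k=\lceil5000\nu^{-3}\rceil,\qquad R=2^k,\qquad L=5e^{2R}.
\end{equation}
Rescaling Theorem \ref{t:gap} gives the unique continuation estimate.

\begin{lem}
\label{l:uc}
Let $R\leq w\leq\nu N/4$. If $f\in L^2(\R)$ and $\supp\widehat f\subset Y(w)$, then
\begin{equation*}
\|f\|_{L^2(X(1/w))}^2\leq(1-5/L)\|f\|^2.
\end{equation*}
\end{lem}

\begin{proof}
Put $g(x)=f(x/w)$, $X'=wX$ and $Y'=w^{-1}Y$, so that $\supp\widehat g\subset Y'(1)$. The set $Y'$ is $\nu$-porous on scales $(\nu w)^{-1}$ to $N/w$, a range which includes $4/\nu$. Thus each interval $[4j/\nu,4(j+1)/\nu]$, $j\in\mathbb Z$, contains an interval $(a_j-2,a_j+2)$ disjoint from $Y'$. It follows that $g$ satisfies \eqref{e:gaps} with $\ell=8/\nu$.

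The set $X'$ is $\nu$-porous on scales $w/(\nu N)$ to $w$, hence on scales $1$ to $R$. Since $k\nu^2/64\geq72/\nu=9\ell$, Lemma \ref{l:weight} allows us to apply Theorem \ref{t:gap} to $g$ and $X'$. We obtain
\begin{equation*}
\|g\|_{L^2(\R\setminus X'(1))}^2\geq e^{-2R}\|g\|^2=(5/L)\|g\|^2,
\end{equation*}
which is the claim after a change of variables.
\end{proof}

As in \cite[\S3.4]{BD}, we now remove the mass that lies away from $X$ with a band-limited cutoff, at the price of thickening $Y$. For $w>0$ let
\begin{equation*}
A(w)=\sup\left\{\|f\|_{L^2(X)}:\ \|f\|\leq1,\ \supp\widehat f\subset Y(w)\right\}\leq1.
\end{equation*}

\begin{lem}
\label{l:step}
If $R\leq w\leq\nu N/4$, then $A(w)\leq(1-1/L)A(Lw)$.
\end{lem}

\begin{proof}
Put $\lambda=(L-1)w$. The Fej\'er kernel $\lambda s(\lambda t)^2$ is a probability density whose Fourier transform is supported in $[-\lambda,\lambda]$. Its mass outside $[-\frac1{2w},\frac1{2w}]$ is at most
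\begin{equation*}
2\int_{(L-1)/2}^\infty\frac{du}{\pi^2u^2}=\frac{4}{\pi^2(L-1)}\leq\frac1L.
\end{equation*}
Let $\Psi$ be the convolution of this kernel with the indicator function of $X(\frac1{2w})$. Then
\begin{equation*}
0\leq\Psi\leq1,\qquad\Psi\geq1-1/L\ \text{ on }X,\qquad\Psi\leq1/L\ \text{ outside }X(1/w).
\end{equation*}
Suppose that $\|f\|\leq1$ and $\supp\widehat f\subset Y(w)$. By Lemma \ref{l:uc},
\begin{equation*}
\|\Psi f\|^2\leq1-5/L+1/L^2\leq1-4/L\leq(1-1/L)^4.
\end{equation*}
The Fourier transform of $\Psi f$ is supported in $Y(w+\lambda)=Y(Lw)$. Therefore
\begin{equation*}
(1-1/L)\|f\|_{L^2(X)}\leq\|\Psi f\|_{L^2(X)}\leq A(Lw)\|\Psi f\|\leq(1-1/L)^2A(Lw),
\end{equation*}
and we take the supremum over $f$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t:porous}]
Let $q=\lfloor\log N/\log L\rfloor-1$. Since $L\geq R\geq4/\nu$, the numbers $w=L,L^2,\dots,L^q$ satisfy $R\leq w\leq N/L\leq\nu N/4$. Applying Lemma \ref{l:step} to each of them gives $A(L)\leq e^{-q/L}$. This bound is trivially true if $q\leq0$. As $q\geq\log N/\log L-2$, in all cases
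\begin{equation*}
A(L)\leq e^{2/L}N^{-1/(L\log L)}\leq2N^{-1/L^2}.
\end{equation*}
By \eqref{e:constants}, we have $L^2=25e^{4R}\leq e^{8R}$ and $8R\leq2^{5004\nu^{-3}}\leq\exp(4000\nu^{-3})$. Since $Y\subset Y(L)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:regular}, the sets $X$ and $Y$ satisfy the hypotheses of Theorem \ref{t:porous} with a value of $\nu$ for which $\nu^{-1}\leq4(2C_R^2)^{1/(1-\delta)}$. Since $4000\cdot4^3=K$, we obtain \eqref{e:fup} with $C=2$ and the exponent \eqref{e:main}.

Finally, $Q=C_R\delta^{-1}(1-\delta)^{-1}$ is at least $4C_R$, so
\begin{equation*}
(2C_R^2)^{3/(1-\delta)}\leq Q^{6/(1-\delta)}\leq Q^{K(1-\delta)^{-2}}.
\end{equation*}
Thus the exponent \eqref{e:jz} is no larger than \eqref{e:main}. As $N\geq1$, the estimate \eqref{e:fup} holds with it too.
\end{proof}

\section{A semiclassical version}
\label{s:semi}

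In applications one meets $h^\rho$-neighborhoods of porous sets and the unitary operator
\begin{equation*}
\mathcal F_hu(x)=h^{-1/2}\int_\R e^{2\pi ixy/h}u(y)\,dy.
\end{equation*}
Estimates of the following kind appear in \cite{DJ,DJN}. Theorem \ref{t:porous} supplies explicit constants for them.

\begin{thm}
Let $0<h,\nu<1$ and $\frac12<\rho\leq1$, and let $X,Y\subset\R$ be $\nu$-porous on scales $h$ to $1$. Then, with $\beta=\exp[-\exp(32000\nu^{-3})]$,
\begin{equation*}
\|1_{X(h^\rho)}\mathcal F_h1_{Y(h^\rho)}\|_{L^2(\R)\to L^2(\R)}\leq3h^{(2\rho-1)\beta}.
\end{equation*}
\end{thm}

\begin{proof}
Put $r=2h^\rho$ and $N=h/r^2=h^{1-2\rho}/4$. If $N<1$ the right-hand side exceeds $1$, so assume $N\geq1$. Shortening each hole by $h^\rho$ at both ends shows that $X(h^\rho)$ and $Y(h^\rho)$ are $\frac\nu2$-porous on scales $2r/\nu$ to $1$. Since $r\geq h$, the sets $\frac rhX(h^\rho)$ and $\frac1rY(h^\rho)$ satisfy the hypotheses of Theorem \ref{t:porous} with $\nu/2$ in place of $\nu$.

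Given $u\in L^2(\R)$ supported in $Y(h^\rho)$, define $f$ by $\widehat f(\xi)=r^{1/2}u(r\xi)$. Then $\|f\|=\|u\|$ and $\mathcal F_hu(x)=(r/h)^{1/2}f(rx/h)$. Hence
\begin{equation*}
\|\mathcal F_hu\|_{L^2(X(h^\rho))}\leq2N^{-\beta}\|u\|\leq3h^{(2\rho-1)\beta}\|u\|.\qedhere
\end{equation*}
\end{proof}

\end{document}
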